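\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bse}{{\boldsymbol e}}
\newcommand{\bsg}{{\boldsymbol g}}
\newcommand{\bsh}{{\boldsymbol h}}
\newcommand{\bsk}{{\boldsymbol k}}
\newcommand{\bsl}{{\boldsymbol\ell}}
\newcommand{\bst}{{\boldsymbol t}}
\newcommand{\bsx}{{\boldsymbol x}}
\newcommand{\bsy}{{\boldsymbol y}}
\newcommand{\bsz}{{\boldsymbol z}}
\newcommand{\bsxi}{{\boldsymbol\xi}}
\newcommand{\bszero}{{\boldsymbol 0}}
\newcommand{\setu}{{\mathfrak u}}
\newcommand{\setv}{{\mathfrak v}}
\newcommand{\setq}{{\mathfrak q}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calX}{{\mathcal X}}
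\newcommand{\calY}{{\mathcal Y}}
\newcommand{\dual}{{\mathcal L^\perp}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\sfp}{{\mathsf p}}
\newcommand{\sfw}{{\mathsf w}}
\newcommand{\rd}{{\mathrm d}}
\newcommand{\rme}{{\mathrm e}}
\newcommand{\rmi}{{\mathrm i}}
\newcommand{\wor}{e^{\mathrm{wor}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sgn}

\title{Sharp approximation orders from a single rank-1 lattice\\ for elliptic PDEs with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns approximation from the $n$ points of one rank-1 lattice for an elliptic PDE with the random coefficient $a_0+6^{-1/2}\sum_j\sin(2\pi y_j)\psi_j$. When $(\|\psi_j\|_\infty)\in\ell^p$ with $p<1$, Kaarnioja, Kazashi, Kuo, Nobile and Sloan (Numer.\ Math., 2022) proved the $L_2$ order $n^{-(1/(2p)-1/4)}$ for kernel interpolation. We assume only that $\sum_j\beta_j^{-\alpha}\psi_j(\bsx)^2$ is bounded in $\bsx$ for a summable sequence $(\beta_j)$ and some $\alpha>1$. We construct a lattice and a kernel that give the order $n^{-\alpha/2}$ in $L_2$ and $n^{-(\alpha-1)/2}$ in $L_\infty$, independently of the dimension and with no factor $n^\varepsilon$ or $\log n$. Under the original assumption these orders are $n^{-(1/p-1/2)}$ and $n^{-(1/p-1)}$, and both are optimal. If the supports of the $\psi_j$ have bounded overlap, the $L_2$ order is $n^{-1/p}$, for all $p<2$. The same bounds hold for an algorithm of cost $\calO(n\log n)$. Under the original assumption this algorithm also keeps the order $n^{-(1/p-1/2)}$ in any prescribed $L_r$ norm with $r<\infty$, simultaneously for all centred product distributions of the affine parameters. The proof uses the reflection symmetry of the solution to undo aliasing.
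\end{abstract}

\section{Introduction}

We study the approximation of a periodic function of many variables from its values at the $n$ points of a \emph{single rank-1 lattice}. The function we have in mind is the solution of an elliptic partial differential equation (PDE) with the diffusion coefficient
\begin{equation}\label{eq:a}
a(\bsx,\bsy)=a_0(\bsx)+\frac1{\sqrt6}\sum_{j\ge1}\sin(2\pi y_j)\,\psi_j(\bsx),\qquad \bsx\in D,\quad \bsy\in U:=[0,1]^\bbN,
\end{equation}
a model introduced in \cite{KKS20}. Suppose that $\sum_j\|\psi_j\|_{L_\infty(D)}^p<\infty$ for some $p\in(0,1)$. Kaarnioja, Kazashi, Kuo, Nobile and Sloan \cite{KKKNS} proved that kernel interpolation at lattice points then has an $L_2$ error of order $n^{-(1/(2p)-1/4)}$, uniformly in the number $s$ of parameters. The exponent is half that of best $n$-term approximation. They showed that the halving is unavoidable in their function spaces, and suggested that the analyticity of the solution might allow more.

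Our main contribution is a sharp form of their theorem under a weaker hypothesis. We assume that
\begin{equation}\label{eq:square}
\sum_{j\ge1}\beta_j^{-\alpha}\,\psi_j^2\in L_\infty(D)\qquad\text{for some $\alpha>1$ and some $\beta_j>0$ with }\sum_{j\ge1}\beta_j<\infty .
\end{equation}
For every large prime $n$ we construct a lattice and a kernel for which the interpolation error is $\calO(n^{-\alpha/2})$ in $L_2$ and $\calO(n^{-(\alpha-1)/2})$ in $L_\infty$. The constants do not depend on $s$. The same bounds are attained by an algorithm that needs one fast Fourier transform (FFT) and $\calO(n)$ subtractions.

\medskip\noindent\textbf{Symmetry and elimination.}
A lattice with generating vector $\bsz$ cannot distinguish frequencies $\bsh$ and $\bsk$ with $\bsh\cdot\bsz\equiv\bsk\cdot\bsz\pmod n$. The usual remedy is to take $n$ so large that no two important frequencies are aliased. We keep $n$ proportional to the number of important frequencies, and undo the aliasing afterwards.

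This is possible because the solution depends on $y_j$ only through $\sin(2\pi y_j)$. Changing the signs of some components of $\bsh$ therefore changes the Fourier coefficient only by a known sign. Each coefficient thus occurs in several entries of the discrete Fourier transform. Once it has been read from one entry, it can be subtracted from the others. Our key lemma shows that, for a suitable $\bsz$, a frequency that survives $4^m$ rounds of this elimination is connected to more than $m$ linearly independent vectors of the dual lattice. For a random $\bsz$ this is so unlikely that the exact order is preserved.

\medskip\noindent\textbf{Brief survey of related results.}
Kernel interpolation on lattices goes back to Zeng, Leung and Hickernell \cite{ZLH06}. The half-rate lower bound of \cite{BKUV17,KKKNS} concerns spaces of finite mixed smoothness, and does not apply to the spaces used here. Later work on the method of \cite{KKKNS} gave cheaper weights \cite{KKS23} and a doubled rate for smoother functions \cite{SK23}, in both cases with constants that may grow with $s$. Cai and Goda \cite{CG26} recently obtained the root-mean-square order $n^{-(1/p-1/2)}$ up to a logarithmic factor, using a logarithmic number of randomly shifted lattices.

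For unstructured points, Bartel and D\~ung \cite{BD24} reach best $n$-term orders by least squares after a non-constructive subsampling. Lower bounds for classes of holomorphic functions are given by Adcock, Dexter and Moraga \cite{ADM24}. Bachmayr, Cohen and Migliorati \cite{BCM17} showed that local supports improve best $n$-term rates; see \cite{GHS18} for quasi-Monte Carlo integration. The hypothesis in \cite{BCM17} is a pointwise bound on $\sum_j\beta_j^{-\alpha/2}|\psi_j|$, which for $\alpha>1$ implies \eqref{eq:square}.

Sign symmetry has been used to relax lattice reconstruction conditions for cosine and Chebyshev expansions \cite{PV15,KMNN,Kam24}. Successive elimination is the peeling decoder of erasure coding \cite{LMSS01}, which is also used in sparse FFTs \cite{PR18}. Drawing each component of $\bsz$ at random from a set of good candidates is an idea of \cite{DGS22}. What we add is the condition imposed on $\bsz$ and the analysis of elimination on a single lattice.

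\medskip\noindent\textbf{PDEs with random coefficients.}
The following table compares the exponents of $1/n$ in the $L_2$ error bounds for three standard situations.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
Assumption & Exponent in \cite{KKKNS} & Exponent here\\ \hline
$(\|\psi_j\|_\infty)\in\ell^p$ & $\frac1{2p}-\frac14$, \ $p<1$ & $\frac1p-\frac12$, \ $p<1$\\
the same, with bounded overlap & $\frac1{2p}-\frac14$, \ $p<1$ & $\frac1p$, \ $p<2$\\
wavelets, $\|\psi_j\|_\infty=\calO(j^{-\vartheta})$ & $\frac\vartheta2-\frac14-\varepsilon$, \ $\vartheta>1$ & $\vartheta-\varepsilon$, \ $\vartheta>\frac12$\\ \hline
\end{tabular}
\end{center}
Under \eqref{eq:square} our bounds hold in mean square over the generating vector (Theorem~\ref{thm:pde}). In the first row, one generating vector serves all coefficients with the given decay, all source terms and all meshes, and the orders in $L_2$ and $L_\infty$ are optimal (Theorem~\ref{thm:lp} and Remark~\ref{rem:sharp}). In that case the fast algorithm also dispenses with the periodic model: the variables $\sin(2\pi y_j)$ may have any independent centred distributions on $[-1,1]$, for instance the uniform one.

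\medskip\noindent\textbf{Structure of the paper.}
Section~\ref{sec:kernel} introduces the function spaces and the kernel interpolant. Section~\ref{sec:bounds} proves a lower bound, constructs the lattice and the elimination algorithm, and proves the upper bounds. Section~\ref{sec:pde} applies them to the PDE. Section~\ref{sec:cost} discusses the cost, and Section~\ref{sec:concl} states what remains open.

\section{The kernel interpolant}\label{sec:kernel}

\subsection{The function space setting}

Write $U_s:=[0,1]^s$ and $\{1:s\}:=\{1,\dots,s\}$. For $\bsh\in\bbZ^s$ let $|\bsh|_0:=|\supp\bsh|$ and $|\bsh|_1:=\sum_j|h_j|$. A \emph{reflection} of $\bsh$ is any vector $(\pm h_1,\dots,\pm h_s)$. We call a $1$-periodic function $f$ \emph{symmetric} if it is invariant under $y_j\mapsto\frac12-y_j$ for each $j$. Its Fourier coefficients $\widehat f(\bsh):=\int_{U_s}f(\bsy)\rme^{-2\pi\rmi\bsh\cdot\bsy}\rd\bsy$ then satisfy
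\begin{equation}\label{eq:sign}
\widehat f(h_1,\dots,-h_j,\dots,h_s)=(-1)^{h_j}\widehat f(\bsh).
\end{equation}

Fix $\alpha>1$, $\tau>0$ and weights $1\ge\gamma_1\ge\gamma_2\ge\dots>0$ with $\sum_j\gamma_j\le\Gamma<\infty$. Put
\[
\sigma:=\frac{\alpha+1}2\in(1,\alpha),\qquad \theta:=\frac1\sigma<1,\qquad \omega_j:=\log\frac1{\gamma_j},\qquad \omega(\setu):=\sum_{j\in\setu}\omega_j .
\]
We measure frequencies by
\begin{equation}\label{eq:norm}
\|\bsh\|_*:=\tau|\bsh|_1+\max_{\emptyset\ne\setv\subseteq\{1:s\}}\ \sum_{j\in\setv}|h_j|\max\big(\omega_j-\theta\log|\setv|,\,0\big),
\qquad \rho(\bsh):=\rme^{\|\bsh\|_*},
\end{equation}
and set $\calA(X):=\{\bsh\in\bbZ^s:\rho(\bsh)\le X\}$. The function $\|\cdot\|_*$ is a reflection invariant norm on $\bbR^s$. For $k\ge1$ it satisfies
\begin{equation}\label{eq:lower}
\|\bsh\|_*\ge\tau|\bsh|_1+\sum_{j\in\setv}c_j(\omega_j-\theta\log k)\qquad\text{if } |\setv|\le k\text{ and }0\le c_j\le|h_j| .
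\end{equation}
Since $\theta<1$, we have for every $B\ge1$
\begin{equation}\label{eq:sets}
\sum_{\setu\subseteq\{1:s\}}B^{|\setu|}|\setu|^{\theta|\setu|}\prod_{j\in\setu}\gamma_j\le\sum_{k\ge0}\frac{(B\Gamma k^\theta)^k}{k!}<\infty .
\end{equation}
Apply \eqref{eq:lower} with $\setv=\supp\bsh$ and $c_j=1$, and sum first over the vectors with a given support. This gives
\begin{equation}\label{eq:sum}
\sum_{\bsh\in\bbZ^s}\frac{B^{|\bsh|_0}}{\rho(\bsh)}\le C_B,\qquad\text{and hence}\qquad \sum_{\bsh\in\calA(X)}B^{|\bsh|_0}\le C_BX,
\end{equation}
with $C_B$ independent of $s$.

For a reflection invariant function $w\ge\rho^\alpha$ on $\bbZ^s$, let $H_w$ be the space of continuous real symmetric functions with
\[
\|f\|_w^2:=\sum_{\bsh\in\bbZ^s}w(\bsh)\,|\widehat f(\bsh)|^2<\infty .
\]
By \eqref{eq:sum} their Fourier series converge absolutely. The space $H_w$ has the reproducing kernel
\[
K_w(\bsy,\bsy'):=\sum_{\bsh\in\bbN_0^s}\frac{2^{|\bsh|_0}}{w(\bsh)}\,\varphi_\bsh(\bsy)\,\varphi_\bsh(\bsy'),
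\qquad \varphi_\bsh(\bsy):=\prod_{j=1}^s\cos\big(2\pi h_j(y_j-\tfrac14)\big).
\]
Note that $\varphi_\bsh$ is a product of Chebyshev polynomials in the variables $\sin(2\pi y_j)$.

\subsection{The kernel interpolant and its optimality}

Let $n$ be prime and $\bsz\in\{0,\dots,n-1\}^s$. The lattice points and the dual lattice are
\[
\bst_i:=\frac{i\bsz\bmod n}{n}\quad(i=1,\dots,n),\qquad \dual:=\{\bsl\in\bbZ^s:\bsl\cdot\bsz\equiv0\ (\mathrm{mod}\ n)\}.
\]
The \emph{kernel interpolant} $A_n^*f$ is the orthogonal projection of $f\in H_w$ onto the span of the functions $K_w(\bst_i,\cdot)$. By the reproducing property it is the unique element of this span that agrees with $f$ on the lattice. For an algorithm $A_n$ and $\calY\in\{L_2,L_\infty\}$ we write $\wor(A_n;\calY):=\sup_{\|f\|_w\le1}\|f-A_nf\|_{\calY(U_s)}$.

If $f$ takes values in a separable Hilbert space $V$, we define $\|f\|_w$ with $\|\widehat f(\bsh)\|_V$ in place of $|\widehat f(\bsh)|$, and apply linear algorithms coordinatewise. The next lemma is standard; compare \cite[Section~2.4]{KKKNS}.

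\begin{lemma}\label{lem:opt}
Let $A_n$ be a linear algorithm that uses only the values at the lattice points, and let $\calY\in\{L_2,L_\infty\}$. Then $\wor(A_n^*;\calY)\le\wor(A_n;\calY)$. Moreover, $\|f-A_nf\|_{\calY(U_s;V)}\le\wor(A_n;\calY)\|f\|_w$ for $V$-valued $f$.
\end{lemma}

\begin{proof}
The function $g:=f-A_n^*f$ vanishes on the lattice and satisfies $\|g\|_w\le\|f\|_w$. Hence $g=g-A_ng$, which gives the first claim. For the second, expand $f$ in an orthonormal basis of $V$ and add the squared bounds for the coordinates.
\end{proof}

\section{Lower and upper error bounds}\label{sec:bounds}

\subsection{Lower bound for arbitrary points}

We begin with a lower bound for a family that will reappear as PDE solutions. The proof is the classical argument for the widths of a box; see \cite{ADM24} for related bounds.

\begin{theorem}\label{thm:lower}
Let $s>n$ and $\delta_1\ge\dots\ge\delta_s\ge0$ with $\sum_j\delta_j\le1$. For $|\xi_j|\le\delta_j$ put $g_\bsxi(\bsy):=6^{-1/2}\sum_j\xi_j\sin(2\pi y_j)$ and $f_\bsxi:=1/(1+g_\bsxi)$. Consider any deterministic algorithm, possibly adaptive and nonlinear, that uses $n$ function values. Its largest error on this family is at least $(\frac1{12}\sum_{j>n}\delta_j^2)^{1/2}$ in $L_2$, and at least $6^{-1/2}\sum_{j>n}\delta_j$ in $L_\infty$.
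\end{theorem}

\begin{proof}
Take the $n$ points used for $f_\bszero$. The vectors $\bsxi$ in the box for which $g_\bsxi$ vanishes at these points form a nonempty polytope. At a vertex $\bsxi$ we have $|\xi_j|=\delta_j$ for at least $s-n$ indices. The algorithm has the same output for $f_\bsxi$ and $f_{-\bsxi}$, while $|f_{-\bsxi}-f_\bsxi|=2|g_\bsxi|/(1-g_\bsxi^2)\ge2|g_\bsxi|$. One of the two errors is therefore at least the norm of $g_\bsxi$.
\end{proof}

\subsection{Construction of the generating vector}\label{sec:cbc}

Fix an integer $r\ge1$, which will be the order of a moment, and put
\begin{equation}\label{eq:mNB}
m:=\lceil\alpha r\rceil,\qquad N:=4^m,\qquad B_m:=2^{3N+1},\qquad M:=c_0n .
\end{equation}
The constant $c_0\in(0,\frac12]$ is chosen in Lemma~\ref{lem:cbc}. In the rest of this section $n\ge n_0$ is prime. The constants $c_0$, $n_0$ and $C$ depend only on $\alpha,\tau,\Gamma,r$.

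We take $n_0$ so large that $M\ge\sqrt n$. We also use the following observation. For integer vectors with entries of size $\calO(\log n)$, every minor of bounded order is smaller than $n$ in modulus when $n\ge n_0$. Hence their rank over $\bbR$ equals their rank modulo $n$, provided that one of the two ranks is bounded by a constant.

Let $\bsl_1,\dots,\bsl_\nu\in\bbZ^s$ be linearly independent, with $1\le\nu\le m$. Let $\setu$ be the union of their supports, $k:=|\setu|$ and $\setu':=\setu\setminus\{\max\setu\}$. We call this tuple \emph{forbidden} if
\begin{equation}\label{eq:forb}
\frac\tau2\max_i|\bsl_i|_1+\omega(\setu')-\theta(k+2^m)\log k\le\nu\log M .
\end{equation}
The vector $\bsz$ is \emph{admissible} if $\dual$ contains no forbidden tuple. By \eqref{eq:lower} and the case $\nu=1$, admissibility implies
\begin{equation}\label{eq:sep}
\|\bsl\|_*>\log M\qquad\text{for all }\bsl\in\dual\setminus\{\bszero\}.
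\end{equation}

We choose $\bsz$ component by component. Given $z_1,\dots,z_{j-1}$, a value of $z_j$ is \emph{excluded} if it would put a forbidden tuple with $\max\setu=j$ into $\dual$. If at most $n/2$ values are excluded, we draw $z_j$ uniformly from the others. Otherwise we draw it uniformly from all $n$ values. We repeat the whole procedure until the result is admissible. The symbol $\bbE$ denotes expectation with respect to the final vector.

\begin{lemma}\label{lem:cbc}
For a suitable $c_0$, each run gives an admissible vector with probability at least $\frac12$. For the final vector, a given set of integer vectors of rank $\nu$ modulo $n$ lies in $\dual$ with probability at most $2(2/n)^\nu$.
\end{lemma}

\begin{proof}
Consider one run. A space of dimension $\nu$ modulo $n$ has a basis whose last nonzero entries are in distinct positions. To lie in $\dual$, each basis vector prescribes one component of $\bsz$ in terms of the earlier ones. All conditional probabilities are at most $2/n$, so the space lies in $\dual$ with probability at most $(2/n)^\nu$. Thus the second claim follows from the first.

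The \emph{pattern} of a forbidden tuple consists of $\setu'$, the entries in the positions $\setu'$, and the entries in the position $\max\setu$, but not the index $\max\setu$ itself. By \eqref{eq:forb},
\[
1\le M^\nu\,k^{\theta(k+2^m)}\prod_{j\in\setu'}\gamma_j\ \prod_{i=1}^\nu\rme^{-\tau|\bsl_i|_1/(2m)} .
\]
Summing the right-hand side, we find that the number of patterns with $\nu$ vectors is at most
\[
M^\nu\sum_{k\ge1}k^{\theta(k+2^m)}\frac{\Gamma^{k-1}}{(k-1)!}\Big(\coth\frac{\tau}{4m}\Big)^{mk}=:C_1M^\nu,
\]
where $C_1<\infty$ does not depend on $c_0$. The same inequality shows that all entries are $\calO(\log n)$. Hence a forbidden tuple is linearly independent modulo $n$, and its last column is nonzero modulo $n$.

The vectors in its span modulo $n$ whose last entry vanishes form a space of dimension $\nu-1$. This space is supported in $\setu'$ and depends only on the pattern. Call the pattern \emph{active} if this space lies in $\dual$. At any step, only active patterns exclude values, and each excludes at most one. The expected number of active patterns is at most
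\[
\sum_{\nu=1}^mC_1M^\nu(2/n)^{\nu-1}\le mC_1c_0n\le n/4
\]
for small $c_0$. With probability at least $\frac12$ there are at most $n/2$ of them. In that case no excluded value is ever drawn, and $\bsz$ is admissible.
\end{proof}

\subsection{An auxiliary algorithm}\label{sec:elim}

We call $\bsk$ an \emph{alias} of $\bsg$ if $\bsk-\bsg\in\dual\setminus\{\bszero\}$. One FFT provides all the numbers
\[
\widehat f_n(\bsg):=\frac1n\sum_{i=1}^nf(\bst_i)\,\rme^{-2\pi\rmi\bsg\cdot\bst_i}=\widehat f(\bsg)+\sum_{\bsk\text{ alias of }\bsg}\widehat f(\bsk).
\]
For each level $X\in\calX:=\{M,M/2,M/4,\dots\}$ we perform $N$ rounds of elimination. Let $\calD_0(X):=\emptyset$. Let $\calD_{i+1}(X)$ consist of those $\bsh\in\calA(X)$ that have a reflection $\bsg$ all of whose aliases in $\calA(X)$ lie in $\calD_i(X)$. These sets are reflection invariant and increase with $i$. For each reflection class in $\calD_{i+1}(X)\setminus\calD_i(X)$, with $i<N$, we fix one such $\bsg$, called its \emph{pivot}, and put
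\begin{equation}\label{eq:rec}
c_X(\bsg):=\widehat f_n(\bsg)-\sum_{\bsk\in\calA(X),\ \bsk\text{ alias of }\bsg}c_X(\bsk).
\end{equation}
We extend $c_X$ to the class by the sign rule \eqref{eq:sign}. Outside $\calA(X)$ we put $c_X:=0$.

For $\bsh\in\bbZ^s$ let $X(\bsh)$ be the largest $X\in\calX$ such that $\bsh\in\calD_N(X)$ or $\bsh\notin\calA(X)$. It exists because $\calA(X)$ is empty for $X<1$. The auxiliary algorithm is the linear map
\[
(A_n^\dagger f)(\bsy):=\sum_{\bsh\in\calA(M)}c_{X(\bsh)}(\bsh)\,\rme^{2\pi\rmi\bsh\cdot\bsy}.
\]
Its output is symmetric. It may be complex, and taking the real part can only reduce the error.

A \emph{path} of length $l\ge0$ from $\bsh_0$ is a sequence of pairs $(\bsg_i,\bsh_i)_{i=1}^l$ in which $\bsg_i$ is a reflection of $\bsh_{i-1}$ and $\bsh_i$ is an alias of $\bsg_i$. Its \emph{rank} is that of the differences $\bsl_i:=\bsh_i-\bsg_i$. Let $\calE(\bsh)$ be the set of paths from $\bsh_0=\bsh$ of length $l\le N$ for which $\bsh_l$, but no earlier $\bsh_i$, lies outside $\calA(X(\bsh))$. We write $\bsk_\sfp$ for the endpoint $\bsh_l$ of such a path $\sfp$.

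By \eqref{eq:rec}, the error $c_X(\bsg)-\widehat f(\bsg)$ at a pivot is the sum of $\widehat f$ over its aliases outside $\calA(X)$, minus the sum of the errors at its aliases inside $\calA(X)$. Induction over the rounds therefore shows that the Fourier coefficients $e(\bsh)$ of $f-A_n^\dagger f$ satisfy
\begin{equation}\label{eq:err}
|e(\bsh)|\le\sum_{\sfp\in\calE(\bsh)}|\widehat f(\bsk_\sfp)|,\qquad \bsh\in\bbZ^s .
\end{equation}
If $\bsh\notin\calA(X(\bsh))$, the only path has length zero and equality holds. The same bound holds with norms for $V$-valued $f$.

The following lemma is the central step. It will show that $X(\bsh)$ is rarely much smaller than $n$.

\begin{lemma}\label{lem:key}
Let $\bsz$ be admissible, $X\in\calX$ and $\bsh_0\in\calA(X)\setminus\calD_N(X)$. Then there is a path of length $N$ from $\bsh_0$ that stays in $\calA(X)$ and has rank greater than $m$, both over $\bbR$ and modulo $n$.
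\end{lemma}

\begin{proof}
The two ranks agree, since the entries are $\calO(\log n)$. We work over $\bbR$.

\emph{Step 1: balanced reflections.}
Let $E\subseteq\bbR^s$ be a subspace and $\bsg\in\bbZ^s$. For a nonzero linear functional $\phi$ on $E$ put
\[
P_\phi:=\{j\in\supp\bsg:\ \ell_j=\phi(\bsl)\,g_j\ \text{ for all }\bsl\in E\}.
\]
We call the nonempty sets $P_\phi\cup P_{-\phi}$ the \emph{blocks} of $E$. They are disjoint, and do not change when $\bsg$ is reflected. We say that $\bsg$ is \emph{balanced for $E$} if every block satisfies
\begin{equation}\label{eq:bal}
|\omega(P_\phi)-\omega(P_{-\phi})|\le\max_{j\in P_\phi\cup P_{-\phi}}\omega_j,\qquad \big||P_\phi|-|P_{-\phi}|\big|\le2^m .
\end{equation}
We claim that, given a chain $E_1\supset E_2\supset\cdots$ of at most $m$ subspaces, every vector has a reflection that is balanced for all of them.

First, any finite family of vectors in $[-b,b]\times[-b',b']$ has a signed sum in $[-b,b]\times[-2b',2b']$. Indeed, among three vectors two lie, up to sign, in the same closed quadrant. We replace these two by their difference, which lies in the same box. When two vectors remain, we give their first coordinates opposite signs.

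Now treat $E_1,E_2,\dots$ in turn. A block of $E_1$ is a union of singletons, and a block of $E_{i+1}$ is a union of blocks of $E_i$. Its imbalance $(\omega(P_\phi)-\omega(P_{-\phi}),|P_\phi|-|P_{-\phi}|)$ is a signed sum of the imbalances of these parts, where a singleton $\{j\}$ has imbalance $(\omega_j,1)$. Changing all signs of $\bsg$ on one part reverses its contribution, and preserves the balance obtained for the earlier subspaces. Hence we can obtain \eqref{eq:bal} for $E_i$ with $2^i$ in place of $2^m$. This proves the claim.

\emph{Step 2: the path.}
Suppose that $\bsh_{i-1}\in\calA(X)\setminus\calD_{N-i+1}(X)$ has been found. The spaces $\spn(\bsl_{i'},\dots,\bsl_{i-1})$ with $1\le i'<i$ form a chain. Choose a reflection $\bsg_i$ of $\bsh_{i-1}$ that is balanced for all those of dimension at most $m$. By the definition of $\calD_{N-i+1}(X)$, it has an alias $\bsh_i\in\calA(X)\setminus\calD_{N-i}(X)$. This defines a path of length $N$. Assume, for a contradiction, that its rank is at most $m$.

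Then there are four consecutive intervals $I_1,I_2,I_3,I_4$ in $\{1:N\}$ on each of which the $\bsl_i$ span the same space $E$. To find them, split $\{1:4^m\}$ into quarters. Either all quarters have the same span, or one of them has smaller rank than the whole, and we split that one. The process stops before an interval of length one is reached, since such an interval would have rank zero, whereas $\bsl_i\ne\bszero$.

Let $\nu:=\dim E\le m$, let $\setu$ be the union of the supports of the vectors in $E$, and let $k:=|\setu|$. Since $I_1$ spans $E$, the vector $\bsg_i$ is balanced for $E$ whenever $i\in I_2\cup I_3$. Choose $i_0\in\{\max I_2\}\cup I_3$ with $|\bsh_{i_0}|_1$ maximal. Among the $\bsl_i$ with $i\in I_3$ there is a basis of $E$, and its members satisfy $|\bsl_i|_1\le2|\bsh_{i_0}|_1$. We show that this basis is forbidden.

\emph{Step 3: covering $\setu$.}
Let $i_1<\dots<i_\nu\le\max I_4$ be the indices at which the dimension of $\spn(\bsl_{i_0+1},\dots,\bsl_i)$ increases. Put $E':=\spn(\bsl_{i_0+1},\dots,\bsl_{i_\nu-1})$, a hyperplane in $E$. At an index where the dimension does not increase, $\bsl_i$ is a combination of its predecessors, so neither $\bsl_i$ nor $\bsh_i$ involves a new coordinate. By induction, every vector of $E'$ is supported in
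\begin{equation}\label{eq:cover}
\supp\bsh_{i_0}\cup\supp\bsh_{i_1}\cup\dots\cup\supp\bsh_{i_{\nu-1}} .
\end{equation}

Let $\setq$ be the set of coordinates in $\setu$ that vanish on $E'$. Let $i\le i_0$ be the last index with $\bsl_i\notin E'$. Since $I_2$ spans $E$, we have $i\in I_2\cup I_3$. On $\setq$ the entries of $\bsh_i$ and $\bsh_{i_0}$ agree up to sign. Let $\phi$ be the functional on $E$ that vanishes on $E'$ and has $\phi(\bsl_i)=1$, and form $P_{\pm\phi}$ for the vector $\bsg_i$. Both sets lie in $\setq$.

For $j\in\setq$ and $\bsl\in E$ we have $\ell_j=\phi(\bsl)\,\ell_{i,j}$, with $\ell_{i,j}\ne0$. Hence $j\in P_{\pm\phi}$ if and only if $g_{i,j}=\pm\ell_{i,j}$. Since $\bsh_i=\bsg_i+\bsl_i$, it follows that
\[
\setq\setminus\supp\bsh_{i_0}=P_{-\phi},\qquad |h_{i_0,j}|\ge2\quad\text{for }j\in P_\phi .
\]
Together with \eqref{eq:cover}, this gives a partition of $\setu$ into $P_{-\phi}$, the set $\setv_0:=\setu\cap\supp\bsh_{i_0}$, and sets $\setv_l\subseteq\supp\bsh_{i_l}$ for $1\le l<\nu$.

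Apply \eqref{eq:lower} to $\bsh_{i_l}$ and $\setv_l$ for $0\le l<\nu$, with $c_j=2$ on $P_\phi\subseteq\setv_0$ and $c_j=1$ elsewhere. Adding these inequalities, and then using \eqref{eq:bal} and the monotonicity of $(\omega_j)$, we obtain
\begin{align*}
\nu\log M&\ge\tau|\bsh_{i_0}|_1+\omega(\setu)+\omega(P_\phi)-\omega(P_{-\phi})-\theta\big(k+|P_\phi|-|P_{-\phi}|\big)\log k\\
&\ge\tau|\bsh_{i_0}|_1+\omega(\setu')-\theta(k+2^m)\log k .
\end{align*}
Thus the basis satisfies \eqref{eq:forb}, contrary to admissibility.
\end{proof}

\subsection{Counting aliases}

A \emph{tree} of size $l$ with root $\bsh_0$ is a sequence of pairs $(\bsg_i,\bsh_i)_{i=1}^l$ in which $\bsg_i$ is a reflection of one of $\bsh_0,\dots,\bsh_{i-1}$ and $\bsh_i-\bsg_i\in\dual$. Zero differences are allowed. Its \emph{rank} is the rank of the differences modulo $n$. For $Y>0$ its \emph{$Y$-weight} is $\prod_{i=1}^l\chi_Y(\bsh_i)$, where
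\[
\chi_Y(\bsh):=\min\big(1,(Y/\rho(\bsh))^\sigma\big).
\]

\begin{lemma}\label{lem:tree}
Let $0<Y\le n$ and $1\le l\le r(3N+1)$. The expected total $Y$-weight of the trees with root $\bsh_0$, size $l$ and rank $\nu$ is at most $C\,2^{l|\bsh_0|_0}(Y/n)^\nu$.
\end{lemma}

\begin{proof}
Consider all sequences with the given root, size and rank that are trees for at least one admissible $\bsz$. By Lemma~\ref{lem:cbc}, it suffices to bound their total weight by $C2^{l|\bsh_0|_0}Y^\nu$. We may prescribe the $\nu$ steps at which the rank increases, at the cost of a factor $2^l$.

Let $\setu_i$ be the union of the supports of $\bsh_0,\dots,\bsh_i$. Fix the first $i-1$ pairs. There are at most $l\,2^{|\setu_{i-1}|}$ choices for $\bsg_i$. We claim that for each of them, and for $1\le B\le2^l$,
\begin{equation}\label{eq:step}
\sum_{\bsh_i}\chi_Y(\bsh_i)\,B^{|\setu_i\setminus\setu_{i-1}|}\le
\begin{cases}CY&\text{if the rank increases at step $i$},\\ C&\text{otherwise}.\end{cases}
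\end{equation}
The first case follows from $\chi_Y\le Y/\rho$ and \eqref{eq:sum}.

For the second case put $\sigma':=\sigma/(\sigma-1)$. By \eqref{eq:sum}, the terms with $\rho(\bsh_i)>n^{\sigma'}$ contribute at most $Cn^\sigma n^{-\sigma'(\sigma-1)}=C$. The remaining candidates have entries $\calO(\log n)$. Modulo $n$ they lie in $\bsg_i$ plus the span of the earlier differences. Hence they are supported in $\setu_{i-1}$. Their mutual differences have rank at most $l$ modulo $n$, so the candidates lie in a real affine space of dimension at most $l$. By \eqref{eq:sep}, their mutual distances in $\|\cdot\|_*$ lie between $\frac12\log n$ and $2\sigma'\log n$. A comparison of volumes shows that there are at most $(1+8\sigma')^l$ of them. This proves \eqref{eq:step}.

Now sum over the pairs in the order $i=l,l-1,\dots,1$, using \eqref{eq:step} with $B=2^{l-i}$. After the summation over pair $i$, the bound is $C2^{(l-i+1)|\setu_{i-1}|}$ times one factor $Y$ for each rank increase among the steps $i,\dots,l$. For $i=1$ this is the required estimate.
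\end{proof}

For $X\in\calX$ let $T_X(\bsh)$ be the total $2X$-weight of the trees with root $\bsh$ and size between $1$ and $3N+1$. If $X<M$, we count only trees of rank greater than $m$. For $\lambda\in\{\sigma,\alpha\}$ put $S_\lambda(\bsh):=\sum_{X\in\calX}X^{-\lambda}T_X(\bsh)$.

The concatenation of $r$ trees with a common root is a tree. Its weight is the product of their weights, its rank is at least each of their ranks, and it arises in boundedly many ways. Lemma~\ref{lem:tree} thus gives
\[
\bbE[T_X(\bsh)^r]\le CB_m^{r|\bsh|_0}(X/n)^{m+1}.
\]
This holds also for $X=M$, since $M/n=c_0$. As $(m+1)/r>\alpha\ge\lambda$, Minkowski's inequality yields
\begin{equation}\label{eq:mom}
\big(\bbE[S_\lambda(\bsh)^r]\big)^{1/r}\le CB_m^{|\bsh|_0}\,n^{-\lambda}.
\end{equation}

\subsection{Upper bounds on the worst case error}

The following quantity measures how strongly the frequency $\bsk$ disturbs the elimination:
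\[
W(\bsk):=\sum_{\bsh\in\bbZ^s}\ \sum_{\substack{\sfp,\sfp'\in\calE(\bsh)\\ \bsk_\sfp=\bsk}}\rho(\bsk_{\sfp'})^{-\alpha}.
\]
Let $\overline W(\bsk)$ be its average over the reflections of $\bsk$. We define the \emph{adapted weight}
\begin{equation}\label{eq:wz}
w_\bsz(\bsk):=\rho(\bsk)^\alpha\big(1+n^\alpha\,\overline W(\bsk)\big).
\end{equation}
It depends on the lattice, but not on the function to be approximated.

\begin{theorem}\label{thm:wce}
Let $\bsz$ be constructed as in Section~\ref{sec:cbc}, and let $A_n$ be $A_n^*$ or $A_n^\dagger$.
\begin{itemize}
\item[\textup{(a)}] We have $\bbE[w_\bsz(\bsk)]\le CB_m^{|\bsk|_0}\rho(\bsk)^\alpha$ for all $\bsk$, and in the space $H_{w_\bsz}$
\[
\wor(A_n;L_2)\le n^{-\alpha/2},\qquad \wor(A_n;L_\infty)\le Cn^{-(\alpha-1)/2}.
\]
\item[\textup{(b)}] With probability at least $\frac12$, the same error bounds hold in the fixed space $H_{\rho^\alpha}$ with an additional factor $Cn^{1/(2r)}$.
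\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:opt} it suffices to treat $A_n^\dagger$. We apply the Cauchy--Schwarz inequality in \eqref{eq:err}. Since $|\widehat f|$ is reflection invariant, this gives
\[
\sum_\bsh|e(\bsh)|^2\le\sum_\bsk W(\bsk)\,\rho(\bsk)^\alpha|\widehat f(\bsk)|^2\le n^{-\alpha}\|f\|_{w_\bsz}^2 ,
\]
which is the $L_2$ bound. Outside $\calA(M)$ we have $e=\widehat f$. Hence, by \eqref{eq:sum},
\[
\sum_\bsh|e(\bsh)|\le\bigg(|\calA(M)|^{1/2}n^{-\alpha/2}+\Big(\sum_{\rho(\bsh)>M}\rho(\bsh)^{-\alpha}\Big)^{1/2}\bigg)\|f\|_{w_\bsz}\le Cn^{-(\alpha-1)/2}\|f\|_{w_\bsz},
\]
which is the $L_\infty$ bound.

We next show that $W(\bsk)\le CS_\alpha(\bsk)$. If $X:=X(\bsh)<M$, then $\bsh\in\calA(2X)\setminus\calD_N(2X)$. For each such $\bsh$ we fix a \emph{witness}, namely a path from $\bsh$ in $\calA(2X)$ given by Lemma~\ref{lem:key}. To a term $(\bsh,\sfp,\sfp')$ of $W(\bsk)$, with $\sfp=(\bsg_i,\bsh_i)_{i=1}^l$, we assign a tree with root $\bsk$. It consists of the reversed path $(\bsh_l,\bsg_l),\dots,(\bsh_1,\bsg_1)$, then the pair $(\bsh,\bsh)$, then $\sfp'$, and finally the witness if $X<M$.

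This tree is counted in $T_X(\bsk)$. Apart from the endpoint of $\sfp'$, the second entry of each pair lies in $\calA(2X)$. Its weight is therefore
\[
\chi_{2X}(\bsk_{\sfp'})\ge(X/\rho(\bsk_{\sfp'}))^\sigma\ge X^\alpha\rho(\bsk_{\sfp'})^{-\alpha},
\]
because $\rho(\bsk_{\sfp'})>X$. The tree and the lengths of $\sfp$ and $\sfp'$ determine the term. Hence $W(\bsk)\le(N+1)^2S_\alpha(\bsk)$, and \eqref{eq:mom} completes the proof of (a).

For (b), let $\bsk\notin\calA(M)$. The term of $W(\bsk)$ in which $\sfp$ has length zero is at most $M^{-\alpha}$. If there are other terms, then $\bsk$ has an alias $\bsk'\in\calA(M)$. Replacing $\bsk$ by $\bsk'$ in the root and in the first pair turns the trees of these terms into trees counted in $T_X(\bsk')$, with the same weights. It follows that
\[
\sup_\bsk W(\bsk)\le M^{-\alpha}+C\max_{\bsk'\in\calA(M)}S_\alpha(\bsk').
\]
By \eqref{eq:mom} and \eqref{eq:sum}, the expectation of the maximum is at most
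\[
\Big(\sum_{\bsk'\in\calA(M)}\bbE[S_\alpha(\bsk')^r]\Big)^{1/r}\le Cn^{-\alpha+1/r}.
\]
Thus $w_\bsz\le Cn^{1/r}\rho^\alpha$ with probability at least $\frac12$, and (b) follows from the bounds for $A_n^\dagger$ in (a).
\end{proof}

\subsection{Upper bound for other distributions}

We call a product probability measure $\mu$ on $U_s$ or $U$ \emph{centred} if $\int\sin(2\pi y_j)\,\rd\mu=0$ for every $j$. The uniform measure is one example. Every product of mean-zero distributions on $[-1,1]$ is the law of $(\sin(2\pi y_j))_j$ under some centred $\mu$.

\begin{theorem}\label{thm:mu}
Let $r$ be even. There is a number $Z(\bsz)$ with $\bbE Z\le Cn^{-\alpha r/2}$ such that
\[
\int_{U_s}\|f-A_n^\dagger f\|_V^r\,\rd\mu\le Z(\bsz)
\]
for all centred $\mu$ and all continuous symmetric $V$-valued $f$ with $\|\widehat f(\bsh)\|_V\le\rho(\bsh)^{-\sigma}$ for every $\bsh$.
\end{theorem}

\begin{proof}
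Put $\epsilon(\bsh):=S_\sigma(\bsh)$ on $\calA(M)$ and $\epsilon(\bsh):=\rho(\bsh)^{-\sigma}$ elsewhere. To a path $\sfp\in\calE(\bsh)$ assign the tree with root $\bsh$ that consists of $(\bsh,\bsh)$, then $\sfp$, and the witness if $X(\bsh)<M$. As in the last proof, its weight is at least $(X(\bsh)/\rho(\bsk_\sfp))^\sigma$. So \eqref{eq:err} gives $\|e(\bsh)\|_V\le\epsilon(\bsh)$. Since $\sigma=\frac\alpha2+\frac12$, the bound \eqref{eq:mom} implies
\begin{equation}\label{eq:eps}
\big(\bbE[\epsilon(\bsh)^r]\big)^{1/r}\le CB_m^{|\bsh|_0}n^{-\alpha/2}\rho(\bsh)^{-1/2}\qquad\text{for all }\bsh .
\end{equation}

The error is symmetric. It is therefore an absolutely convergent series in the functions $\varphi_\bsh$, $\bsh\in\bbN_0^s$, with coefficients of norm $2^{|\bsh|_0}\|e(\bsh)\|_V$. Expand the $r$th power of its norm as a product of $r/2$ inner products. The integral of $\varphi_{\bsh_1}\cdots\varphi_{\bsh_r}$ has modulus at most one. It vanishes if $\bsk:=\bsh_1+\dots+\bsh_r$ has an entry $k_j=1$, because the factor depending on $y_j$ is then $\sin(2\pi y_j)$. Hence the asserted inequality holds with
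\[
Z:=\sum_{\substack{\bsh_1,\dots,\bsh_r\in\bbN_0^s\\ k_j\ne1\text{ for all }j}}\ \prod_{i=1}^r2^{|\bsh_i|_0}\epsilon(\bsh_i).
\]
For a term of this sum let $\setu:=\supp\bsk$. The triangle inequality for $\|\cdot\|_*$ and \eqref{eq:lower} with $c_j=2$ give
\[
\prod_{i=1}^r\rho(\bsh_i)^{-1/2}\le\rho(\bsk)^{-1/2}\le\rme^{-\tau|\bsk|_1/2}\,|\setu|^{\theta|\setu|}\prod_{j\in\setu}\gamma_j .
\]
By H\"older's inequality and \eqref{eq:eps},
\[
\bbE Z\le Cn^{-\alpha r/2}\sum_{\setu\subseteq\{1:s\}}\Big(\frac{2B_m}{1-\rme^{-\tau/2}}\Big)^{r|\setu|}|\setu|^{\theta|\setu|}\prod_{j\in\setu}\gamma_j ,
\]
and the last sum is bounded by \eqref{eq:sets}.
\end{proof}

\section{Application to PDEs with random coefficients}\label{sec:pde}

Let $D\subset\bbR^d$, $d\in\{1,2,3\}$, be a bounded Lipschitz domain. Put $V:=H_0^1(D)$ with $\|v\|_V:=\|\nabla v\|_{L_2(D)}$, and let $q\in H^{-1}(D)$. With $a$ as in \eqref{eq:a}, the solution $u(\cdot,\bsy)\in V$ is defined by
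\begin{equation}\label{eq:weak}
\int_Da(\bsx,\bsy)\,\nabla u(\bsx,\bsy)\cdot\nabla v(\bsx)\,\rd\bsx=\langle q,v\rangle\qquad\text{for all }v\in V .
\end{equation}
We shall refer to the following assumptions.
\begin{itemize}
\item[(B1)] $a_0,\psi_j\in L_\infty(D)$, and $0<a_{\min}\le a(\bsx,\bsy)\le a_{\max}<\infty$ for all $\bsx\in D$ and $\bsy\in U$.
\item[(B2)] There are $\alpha>1$ and $\beta_1\ge\beta_2\ge\dots>0$ with $\sum_j\beta_j\le\beta<\infty$ such that
\[
\sum_{j\ge1}\beta_j^{-\alpha}\psi_j(\bsx)^2\le a_{\min}^2\qquad\text{for almost all }\bsx\in D .
\]
\item[(B3)] $\|\psi_j\|_{L_\infty(D)}\le a_{\min}b_j$, where $b_1\ge b_2\ge\cdots$ and $\sum_jb_j^p<\infty$ for some $p\in(0,1)$.
\item[(B4)] $D$ is a convex polyhedron, $a_0\in W^{1,\infty}(D)$ and $\sum_j\|\psi_j\|_{W^{1,\infty}(D)}<\infty$.
\end{itemize}
The setting of \cite{KKKNS} is (B1), (B3) and (B4). Assumption (B2) is \eqref{eq:square} after reordering the variables and rescaling $(\beta_j)$. By the Cauchy--Schwarz inequality it implies that the series in \eqref{eq:a} converges uniformly. The Lax--Milgram lemma gives
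\[
\|u(\cdot,\bsy)\|_V\le Q:=\|q\|_{H^{-1}(D)}/a_{\min}.
\]

The three rows of the table in the introduction are special cases of (B2). First, (B3) implies (B2) with
\begin{equation}\label{eq:B3}
\alpha=\frac2p-1,\qquad \beta_j=c\,(b_j^p+2^{-j}),\qquad c:=\max\Big(1,\sum_jb_j^p\Big)^{1/\alpha},
\end{equation}
because $2-p\alpha=p$. Under (B3) we always make this choice; then $\sigma=1/p$ and $b_j\le\beta_j^\sigma$. Second, suppose that each point of $D$ lies in a bounded number of the supports. Then the same form of $\beta_j$, with a suitable $c$, works for $\alpha=2/p$, and any $p<2$ is allowed. Third, suppose that the $\psi_j$ are arranged in levels $l\ge0$, each having of the order of $2^{dl}$ members with bounded overlap. If $\|\psi_j\|_{L_\infty(D)}=\calO(j^{-\vartheta})$, then $\beta_j=c\,j^{-1-\varepsilon}$ with small $\varepsilon>0$ works for any given $\alpha\in(1,2\vartheta)$.

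As in \cite{KKKNS}, we treat dimension truncation, finite elements and interpolation separately.

\subsection{Dimension truncation error}

Let $a_s$ and $u_s$ be obtained by setting $y_j=0$ for $j>s$. The next result extends the $L_2$ truncation bound of \cite{KKKNS} from (B3) to (B2).

\begin{theorem}\label{thm:trunc}
Assume \textup{(B1)} and \textup{(B2)}. For every centred $\mu$ on $U$,
\[
\Big(\int_U\|u-u_s\|_V^2\,\rd\mu\Big)^{1/2}\le Q\,\beta_{s+1}^{\alpha/2}\le Q\,(\beta/s)^{\alpha/2}.
\]
\end{theorem}

\begin{proof}
Subtracting the two weak formulations gives $a_{\min}\|u-u_s\|_V\le\|(a-a_s)\nabla u_s\|_{L_2(D)}$. The function $u_s$ does not depend on $y_j$ for $j>s$. The mean of $(a-a_s)^2$ over these variables is at most $\sum_{j>s}\psi_j^2\le a_{\min}^2\beta_{s+1}^\alpha$. Finally, $\beta_j\le\beta/j$ by monotonicity.
\end{proof}

\subsection{Finite element error}

For a closed subspace $V_h\subseteq V$, let $u_{s,h}$ be the Galerkin solution of \eqref{eq:weak} in $V_h$ with the coefficient $a_s$. Suppose that (B1) and (B4) hold, and that $V_h$ is the space of continuous piecewise linear functions on a uniformly refined regular triangulation of mesh size $h$. For $q\in H^{-1+t}(D)$ with $0\le t\le1$, it is shown in \cite[Section~4.2]{KKKNS} that
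\begin{equation}\label{eq:fem}
\|u_s(\cdot,\bsy)-u_{s,h}(\cdot,\bsy)\|_{L_2(D)}\le Ch^{1+t}\|q\|_{H^{-1+t}(D)}\qquad\text{as }h\to0,
\end{equation}
with $C$ independent of $s$, $h$ and $\bsy$.

\subsection{Kernel interpolation error}

In this subsection $V_h$ may be any closed subspace of $V$. We fix an even $r\ge2$ and define $m$ and $B_m$ by \eqref{eq:mNB}. Put $\kappa:=8\rme B_m$. Let $s_0\ge1$ be the least integer, and $\eta\in(0,1]$ the largest number, such that
\[
\sum_{j>s_0}(\kappa\beta/j)^\sigma\le1,\qquad (\rme^\eta-1)\,s_0\,\beta^{\alpha/2}\le1 .
\]
We choose the parameters of Section~\ref{sec:kernel} as
\begin{equation}\label{eq:weights}
\tau:=\frac\eta\alpha,\qquad \gamma_j:=1\quad(j\le s_0),\qquad \gamma_j:=\kappa\beta_j\quad(j>s_0).
\end{equation}
Then $\sum_{j>s_0}\gamma_j^\sigma\le1$, and we may take $\Gamma=s_0+\kappa\beta$. Consequently $n_0$ and all constants $C$ in this subsection depend only on $\alpha$, $\beta$ and $r$.

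We first bound the Fourier coefficients of the solution. The separate treatment of finitely many leading variables follows Cohen, DeVore and Schwab \cite{CDS11}.

\begin{lemma}\label{lem:reg}
Under \textup{(B1)} and \textup{(B2)}, the function $u_{s,h}$ is symmetric and
\begin{equation}\label{eq:reg2}
\sum_{\bsh\in\bbZ^s}B_m^{|\bsh|_0}\rho(\bsh)^\alpha\,\|\widehat u_{s,h}(\bsh)\|_V^2\le CQ^2 .
\end{equation}
Under \textup{(B1)} and \textup{(B3)} we also have $\|\widehat u_{s,h}(\bsh)\|_V\le CQ\rho(\bsh)^{-\sigma}$ for all $\bsh$.
\end{lemma}

\begin{proof}
Symmetry is inherited from $\sin(2\pi y_j)$. We complexify $V_h$, and allow the variables $\bsy':=(y_j)_{j\le\min(s,s_0)}$ to be complex with $|\operatorname{Im}y_j|\le\eta/(2\pi)$. This changes each sine by at most $\rme^\eta-1$. By (B2), $\|\psi_j\|_{L_\infty(D)}\le a_{\min}\beta^{\alpha/2}$. Hence the coefficient $a':=a_{\min(s,s_0)}$ has real part at least $a_{\min}/2$.

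Let $u'$ be the Galerkin solution for $a'$, so that $\|u'\|_V\le2Q$. For $s_0<j\le s$ define $G_j\colon V_h\to V_h$ by
\[
\int_Da'\,\nabla G_jv\cdot\overline{\nabla v'}\,\rd\bsx=-\frac1{\sqrt6}\int_D\psi_j\,\nabla v\cdot\overline{\nabla v'}\,\rd\bsx\qquad\text{for all }v'\in V_h .
\]
Both $u'$ and $G_j$ are holomorphic and periodic in $\bsy'$. We have $\|G_jv\|_V\le\|\psi_j\nabla v\|_{L_2(D)}/a_{\min}$, so (B2) gives
\begin{equation}\label{eq:G}
\sum_j\beta_j^{-\alpha}\|G_jv\|_V^2\le\|v\|_V^2 .
\end{equation}
In particular $\sum_j\|G_jv\|_V\le\kappa^{-\alpha/2}\|v\|_V$. The Neumann series $u_{s,h}=\sum_{l\ge0}(\sum_j\sin(2\pi y_j)G_j)^lu'$ therefore converges absolutely when multiplied out.

A \emph{word} of length $|\sfw|=l\ge0$ is a sequence $\sfw=(j_i,\varepsilon_i)_{i=1}^l$ with $s_0<j_i\le s$ and $\varepsilon_i=\pm1$. Put $G_\sfw:=G_{j_1}\cdots G_{j_l}$ and $\beta_\sfw:=\prod_i\beta_{j_i}$. We write $\sfw\to\bsk$ if $\sum_i\varepsilon_i\bse_{j_i}=\bsk$, where the $\bse_j$ are the unit vectors. Let $u_\bsk(\bsy')$ be the Fourier coefficients of $u_{s,h}$ with respect to the variables with $j>s_0$. Expanding the sines gives
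\begin{equation}\label{eq:words}
\|u_\bsk\|_V\le\sum_{\sfw\to\bsk}2^{-|\sfw|}\|G_\sfw u'\|_V .
\end{equation}

We claim that
\begin{equation}\label{eq:green}
\sum_{\sfw\to\bsk}\beta_\sfw^\lambda\le2B_m^{-|\bsk|_0}\rho(\bsk)^{-\lambda}\qquad\text{for }\lambda\in\{\sigma,\alpha\}.
\end{equation}
Let $\setv$ attain the maximum in \eqref{eq:norm} for $\bsk$. Put $R_j:=\rme B_m\big(1+\mathbf 1_{j\in\setv}\,|\setv|^{-1}\gamma_j^{-\lambda}\big)$. Since $\lambda\tau\le1\le\lambda\theta$, every word $\sfw\to\bsk$ satisfies
\[
B_m^{|\bsk|_0}\rho(\bsk)^\lambda\le\prod_jR_j^{|k_j|}\le\prod_iR_{j_i}.
\]
Also $\sum_{j>s_0}R_j\beta_j^\lambda\le2\rme B_m\kappa^{-\lambda}\le\frac14$. The sum of $\prod_iR_{j_i}\beta_{j_i}^\lambda$ over all words is thus at most $\sum_l2^{-l}=2$, which proves \eqref{eq:green}.

Apply the Cauchy--Schwarz inequality in \eqref{eq:words}, then \eqref{eq:green} with $\lambda=\alpha$, and then \eqref{eq:G} repeatedly. We obtain, uniformly in $\bsy'$,
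\begin{equation}\label{eq:tail}
\sum_\bsk B_m^{|\bsk|_0}\rho(\bsk)^\alpha\|u_\bsk\|_V^2\le2\sum_\sfw4^{-|\sfw|}\beta_\sfw^{-\alpha}\|G_\sfw u'\|_V^2\le2\sum_{l\ge0}2^{-l}\|u'\|_V^2\le16Q^2 .
\end{equation}
Under (B3) we have $\|G_j\|\le b_j\le\beta_j^\sigma$, so \eqref{eq:words} and \eqref{eq:green} also give $\|u_\bsk\|_V\le4Q\rho(\bsk)^{-\sigma}$.

Finally write $\bsh=\bsh'+\bsk$, where $\bsh'$ contains the components with $j\le s_0$. Then $\rho(\bsh)=\rme^{\tau|\bsh'|_1}\rho(\bsk)$. Shifting the contours of integration gives
\[
\|\widehat u_{s,h}(\bsh)\|_V^2\le\rme^{-2\eta|\bsh'|_1}\int\Big\|u_\bsk\Big(\bsy'-\frac{\rmi\eta}{2\pi}\sgn\bsh'\Big)\Big\|_V^2\rd\bsy',
\]
where the integral is over the real unit cube. Since $\sigma\tau\le\eta$, the bound under (B3) follows. By \eqref{eq:tail} and $\alpha\tau=\eta$, the sum in \eqref{eq:reg2} is at most $16Q^2B_m^{s_0}\sum_{\bsh'}\rme^{-\eta|\bsh'|_1}\le CQ^2$.
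\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:pde}
Assume \textup{(B1)} and \textup{(B2)}. Let $n\ge n_0$ be prime, and construct $\bsz$ as in Section~\ref{sec:cbc} with the parameters \eqref{eq:weights}. Let $u_{s,h,n}$ be either the kernel interpolant $A_n^*u_{s,h}$ for the weight \eqref{eq:wz}, or $A_n^\dagger u_{s,h}$. Then
\begin{align*}
\big(\bbE\,\|u_{s,h}-u_{s,h,n}\|_{L_2(U_s;V)}^2\big)^{1/2}&\le CQ\,n^{-\alpha/2},\\
\big(\bbE\,\|u_{s,h}-u_{s,h,n}\|_{L_\infty(U_s;V)}^2\big)^{1/2}&\le CQ\,n^{-(\alpha-1)/2}.
\end{align*}
Moreover, there is a generating vector depending only on $n,s,\alpha,r,\beta$ and $(\beta_j)$ for which interpolation with the fixed kernel $K_{\rho^\alpha}$ satisfies both bounds without the expectation, with an additional factor $n^{1/(2r)}$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:wce}(a) and \eqref{eq:reg2} give $\bbE\|u_{s,h}\|_{w_\bsz}^2\le CQ^2$. The two bounds follow from Theorem~\ref{thm:wce}(a) and Lemma~\ref{lem:opt}. The last statement follows in the same way from Theorem~\ref{thm:wce}(b).
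\end{proof}

Under the hypotheses of \cite{KKKNS}, one deterministic lattice gives the exact orders for the whole class of problems.

\begin{theorem}\label{thm:lp}
Let $p\in(0,1)$ and $(b_j)$ be as in \textup{(B3)}, let $r\ge2$ be even, and let $n\ge n_0$ be prime. There is a generating vector, depending only on $n,s,p,r$ and $(b_j)$, with the following property. For every coefficient satisfying \textup{(B1)} and \textup{(B3)}, every $q$ and every $V_h$, both approximations $u_{s,h,n}$ of Theorem~\ref{thm:pde} satisfy
\[
\|u_{s,h}-u_{s,h,n}\|_{L_2(U_s;V)}\le CQ\,n^{-(\frac1p-\frac12)},\qquad
\|u_{s,h}-u_{s,h,n}\|_{L_\infty(U_s;V)}\le CQ\,n^{-(\frac1p-1)} .
\]
In addition, for every centred $\mu$,
\[
\Big(\int_{U_s}\|u_{s,h}-A_n^\dagger u_{s,h}\|_V^r\,\rd\mu\Big)^{1/r}\le CQ\,n^{-(\frac1p-\frac12)} .
\]
Here $C$ and $n_0$ depend only on $p$, $r$ and $\sum_jb_j^p$. The construction in Section~\ref{sec:cbc} gives such a vector with probability at least $\frac12$.
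\end{theorem}

\begin{proof}
We use \eqref{eq:B3}. By Theorem~\ref{thm:wce}(a), \eqref{eq:sum} and Theorem~\ref{thm:mu}, the random variable
\[
\Xi(\bsz):=\sum_\bsh w_\bsz(\bsh)\,\rho(\bsh)^{-\alpha-1}+n^{\alpha r/2}Z(\bsz)
\]
has bounded expectation. Hence $\Xi(\bsz)\le C$ with probability at least $\frac12$. For such a vector, the second bound of Lemma~\ref{lem:reg} and $2\sigma=\alpha+1$ give $\|u_{s,h}\|_{w_\bsz}\le CQ$ for all the stated data. The first two estimates now follow from Theorem~\ref{thm:wce}(a) and Lemma~\ref{lem:opt}. The third follows from Theorem~\ref{thm:mu}, applied to a multiple of $u_{s,h}$.
\end{proof}

\begin{remark}\label{rem:sharp}\upshape
The $L_2$ and $L_\infty$ orders in Theorem~\ref{thm:lp} are optimal among all deterministic methods that access the coefficient only through $n$ solution samples. Take $q\ne0$, $a_0=1$, $s=2n$, and constant functions $\psi_j=\xi_j$ with $|\xi_j|\le\delta_j:=(2n)^{-1/p}$ for $j\le s$. Put $\psi_j=0$ and $\delta_j=0$ for $j>s$. Then (B1) and (B3) hold with $a_{\min}=\frac12$ and $b_j=2\delta_j$, so $\sum_jb_j^p=2^p$ for every $n$. The solution is $f_\bsxi(\bsy)$ times a fixed function of $\bsx$. The proof of Theorem~\ref{thm:lower} gives errors of at least $cn^{-(1/p-1/2)}$ and $cn^{-(1/p-1)}$, even when the spatial norm is that of $L_2(D)$. Taking $p=2/(\alpha+1)$ shows that no such method does better under (B2) than the orders in Theorem~\ref{thm:pde}.
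\end{remark}

\subsection{Combined approximation error}

\begin{theorem}
Assume \textup{(B1)}, \textup{(B2)} and \textup{(B4)}. Let $q\in H^{-1+t}(D)$ with $0\le t\le1$, let $V_h$ be as in \eqref{eq:fem}, and let $n\ge n_0$ be prime. There is a generating vector for which both approximations $u_{s,h,n}$ of Theorem~\ref{thm:pde} satisfy
\[
\|u-u_{s,h,n}\|_{L_2(D\times U)}\le C\Big(\big(s^{-\alpha/2}+n^{-\alpha/2}\big)\|q\|_{H^{-1}(D)}+h^{1+t}\|q\|_{H^{-1+t}(D)}\Big),
\]
with $C$ independent of $s$, $h$, $n$ and $q$. Under \textup{(B3)} this holds with $\alpha/2=1/p-1/2$ and the generating vector of Theorem~\ref{thm:lp}.
\end{theorem}

\begin{proof}
Apply the triangle and Poincar\'e inequalities. Bound the three terms by Theorem~\ref{thm:trunc}, by \eqref{eq:fem}, and by Theorem~\ref{thm:pde} or Theorem~\ref{thm:lp}.
\end{proof}

\section{Cost analysis}\label{sec:cost}

The kernels $K_w$ are not shift invariant, so their interpolation matrices are in general not circulant. We also have no closed form for them. The method to use in computations is therefore $A_n^\dagger$, which satisfies the same bounds and involves no kernel.

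Suppose that $\bsz$, the set $\calA(M)$ and the residues $\bsh\cdot\bsz\bmod n$ have been stored. At level $X$, one round of elimination is planned by counting the unresolved frequencies in each residue class. This takes $\calO(|\calA(X)|)$ operations. No residue class contains two pivots, since each would have to be resolved before the other. Hence \eqref{eq:rec} requires at most $|\calA(X)|$ subtractions in total at that level. By \eqref{eq:sum}, we have $\sum_{X\in\calX}|\calA(X)|=\calO(n)$.

The coefficients of $A_n^\dagger f$ are thus obtained from the $n$ samples in $\calO(n\log n)$ operations. For the PDE one needs $n$ finite element solves and $\calO(n\log n)$ operations per finite element node. This is the same order as for the circulant solve in \cite{KKKNS}.

The construction of $\bsz$ is more expensive. It needs no PDE solves and at most two runs on average. However, a direct implementation tests $\calO(n^m)$ patterns at each of the $s$ steps.

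\section{Conclusions}\label{sec:concl}

We have shown that one rank-1 lattice gives the optimal $L_2$ and $L_\infty$ orders for elliptic PDEs with periodic random coefficients, with no logarithmic loss and with constants independent of the dimension. The orders are governed by the pointwise condition (B2), which allows faster convergence and rougher fields when the $\psi_j$ are localized. Under the usual $\ell^p$ assumption, the same samples serve all centred product distributions of the affine parameters.

Several questions remain. Our exact orders for kernel interpolation use a kernel adapted to the lattice; for a kernel fixed in advance we lose an arbitrarily small power of $n$. The range $\alpha\le1$ is not covered. The constants in the proofs are very large, and we have not tested the method numerically. A fast construction of suitable generating vectors would be the main step towards practical use.

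\end{document}
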